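# A short proof of the Galois correspondence between subalgebras and tensor subcategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a simple commutative algebra in a braided finite tensor category $\mathcal B$. Shimizu and Yadav constructed a Galois connection between subalgebras of $A$ and tensor subcategories of $\mathcal B_A$. They determined its closure operators by computing Frobenius–Perron dimensions, using the theory of Müger centralizers. We give a direct proof of their theorem, in full generality, which uses neither tool. Both closure formulas follow from one statement about $A$-bimodules, by transposing an epimorphism in the two possible ways.

## 1. Introduction

We work over an algebraically closed field $\Bbbk$ of any characteristic and follow the conventions of [EGNO]. We suppress associators and write $U$ for $\mathrm{id}_U$. A *tensor subcategory* is a full subcategory that contains $\mathbb 1$ and is closed under subquotients, finite direct sums, tensor products and duals. The image $\operatorname{Im}G$ of a tensor functor $G$ is the tensor subcategory of subquotients of the objects $G(U)$.

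### 1.1. The theorem

Let $\mathcal B$ be a braided finite tensor category with braiding $c$. Let $A$ be a simple commutative algebra in $\mathcal B$, with multiplication $m$ and unit $e$. Let $A'$ be the largest subobject of $A$ that is *transparent*, that is, lies in the Müger center of $\mathcal B$.

Let $\mathcal C=\mathcal B_A$ be the finite tensor category of right $A$-modules $(M,\rho)$. We write $\odot$ for the tensor product over $A$. In $\mathcal C$ it is formed using the left actions $\rho\,c_{A,M}$. The *local* modules, those with $\rho\,c_{A,M}c_{M,A}=\rho$, form a tensor subcategory $\mathcal B_A^{\mathrm{loc}}$.

Let $F:\mathcal B\to\mathcal C$ be the free module functor, $F(U)=U\otimes A$. Inserting the unit $e$ gives isomorphisms in $\mathcal B$
$$U\otimes M\cong F(U)\odot M,\qquad M\otimes U\cong M\odot F(U).\tag{1}$$
They turn $c_{M,U}^{-1}$ into a half-braiding $\sigma_{U,M}:F(U)\odot M\to M\odot F(U)$. So for each tensor subcategory $\mathcal E\subseteq\mathcal C$, the functor $F$ lifts to a tensor functor
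$$Q_{\mathcal E}:\mathcal B\to\mathcal Z(\mathcal E;\mathcal C).$$
Here the *relative center* $\mathcal Z(\mathcal E;\mathcal C)$ consists of objects of $\mathcal C$ equipped with a half-braiding against the objects of $\mathcal E$.

For such an $\mathcal E$, and for a subalgebra $B\subseteq A$, Shimizu and Yadav define
$$\alpha(\mathcal E)=Q_{\mathcal E}^{\mathrm{ra}}(\mathbb 1),\qquad \beta(B)=\operatorname{Im}\big(-\otimes_BA:\mathcal B_B^{\mathrm{loc}}\to\mathcal C\big),$$
where $\mathrm{ra}$ denotes the right adjoint. Right adjoints of tensor functors are lax monoidal, so $\alpha(\mathcal E)$ is an algebra with a canonical algebra map to $F^{\mathrm{ra}}(\mathbb 1)=A$. This map is monic (Lemma 3).

**Theorem** ([SY1, Theorem 4.7]). *The maps $\alpha$ and $\beta$ reverse inclusions. For every subalgebra $B\subseteq A$ and every tensor subcategory $\mathcal E\subseteq\mathcal B_A$:*

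* *(i) $\mathcal E\subseteq\beta(B)$ if and only if $B\subseteq\alpha(\mathcal E)$;*
* *(ii) $\alpha\beta(B)=\langle B,A'\rangle_{\mathrm{alg}}$;*
* *(iii) $\beta\alpha(\mathcal E)=\langle\mathcal E,\mathcal B_A^{\mathrm{loc}}\rangle_\otimes$.*

*Hence the closed subalgebras are those containing $A'$, and the closed tensor subcategories are those containing $\mathcal B_A^{\mathrm{loc}}$. The maps $\alpha,\beta$ restrict to mutually inverse lattice anti-isomorphisms between the intervals $[\mathcal B_A^{\mathrm{loc}},\mathcal B_A]_\otimes$ and $[A',A]_{\mathrm{alg}}$.*

The angle brackets denote the generated subalgebra and the generated tensor subcategory.

### 1.2. Previous work

For a connected étale algebra in a nondegenerate braided fusion category, the correspondence is due to Davydov, Müger, Nikshych and Ostrik [DMNO, Theorem 4.10 and Remark 4.12]. Dong, Ng, Ren and Xu gave another approach for semisimple modular categories, based on fusion actions [DNRX1, DNRX2].

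To my knowledge, the only earlier proof of the general theorem is that of [SY1]. It obtains (ii) and (iii) by comparing formulas for the Frobenius–Perron dimensions of $\alpha(\mathcal E)$ and $\beta(B)$. Those formulas rest on the dimension of $\mathcal Z(\mathcal E;\mathcal C)$, on the surjectivity of $\mathcal Z(\mathcal C)\to\mathcal Z(\mathcal E;\mathcal C)$, and on the main theorem of the companion paper [SY2], which computes the dimension of $\mathcal B_A^{\mathrm{loc}}$. That theorem in turn uses the identification of $\mathcal B_A^{\mathrm{loc}}$ with a Müger centralizer in $\mathcal Z(\mathcal C)$, the nondegeneracy of Drinfeld centers, and Shimizu's dimension formula for centralizers [Sh].

### 1.3. What is new

The new contribution is the proof, which uses none of the results just listed and computes no dimensions.

A right module $M$ can be made into a bimodule in two ways, $M^+$ and $M^-$, using the braiding or its inverse. Our key statement is Proposition 4:

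> Every $A$-bimodule on which $\alpha(\mathcal E)$ acts centrally is a quotient of $M^-\odot V^+$ for some $M\in\mathcal E$ and $V\in\mathcal C$.

Given such an epimorphism, moving $V^+$ to the other side by duality proves (ii), and moving $M^-$ proves (iii).

Several ideas have classical sources. The bimodules $M^\pm$ come from the theory of $\alpha$-induction [BEK, O]. The proof of Proposition 4 is modelled on Sweedler's form of the Jacobson–Bourbaki theorem [Sw], in which the relations defining a quotient coring of $A\otimes A$ are generated by relations with invariant coefficients. The final transposition imitates the proof of Dedekind's modular law for subgroups. Part (i) is elementary, and our argument for it is essentially that of [SY1]. We include it in full.

## 2. Preliminaries

### 2.1. General facts

We use rigidity, exactness of the tensor product, and the following general facts. The first three already underlie the set-up of [SY1], since they show that the categories involved are finite tensor categories.

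* **(F1)** An algebra in a finite tensor category is exact if and only if it has no nonzero nilpotent ideal, if and only if it is a finite product of simple algebras [CSZ, Theorem 7.1].
* **(F2)** If $R$ is a simple, hence exact, algebra in a finite tensor category $\mathcal D$, then the bimodule category ${}_R\mathcal D_R$ is a finite tensor category ([EO]; [EGNO, §7.12]). If $\mathcal D$ is braided and $R$ is also commutative, then $\mathcal D_R$ is a finite tensor category and $\mathcal D_R^{\mathrm{loc}}$ is a tensor subcategory of it [SY3, Theorem B].
* **(F3)** Tensor subcategories and relative centers of finite tensor categories are finite tensor categories (see [Sh, §4]).
* **(F4)** In a finite tensor category, projective objects are injective [EGNO, Proposition 6.1.3].

We use (F4) only through the following standard consequence.

**Lemma 1.** *Let $\mathcal S$ be a class of objects in a finite tensor category. If every object is a subquotient of a member of $\mathcal S$, then every object is a quotient of a member of $\mathcal S$.*

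*Proof.* Every object is a quotient of a projective object $P$. By hypothesis $P$ embeds in a quotient $S/K$ of some $S\in\mathcal S$. Since $P$ is injective, it is a direct summand of $S/K$, and hence a quotient of $S$. ∎

In a tensor category, a morphism $p:Y\otimes Z\to X$ has two *transposes*, $Y\to X\otimes Z^*$ and $Z\to{}^*Y\otimes X$. Let $Y_0$ and $Z_0$ be their images. By naturality of transposition,
$$p\text{ factors through the quotient }Y_0\otimes Z\text{, and also through the quotient }Y\otimes Z_0.\tag{2}$$

### 2.2. Bimodules

Let $\mathcal T={}_A\mathcal B_A$ be the finite tensor category of $A$-bimodules $(X,\lambda,\rho)$, with tensor product $\odot$. Write $|X|\in\mathcal C$ for the underlying right module of $X$. A right module $(M,\rho)$ gives two bimodules,
$$M^+=(M,\ \rho\,c_{A,M},\ \rho),\qquad M^-=(M,\ \rho\,c_{M,A}^{-1},\ \rho).$$
They form full subcategories $\mathcal C^+$ and $\mathcal C^-$ of $\mathcal T$. By the definition of the tensor product of $\mathcal C$, the functor $V\mapsto V^+$ is monoidal, and $|X\odot V^+|=|X|\odot V$.

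We say that a morphism $u:U\to A$ in $\mathcal B$ *centralizes* a bimodule $X$ if
$$\lambda\,(u\otimes X)=\rho\,c_{A,X}\,(u\otimes X).\tag{3}$$
A subobject of $A$ centralizes $X$ if its inclusion does. For a subalgebra $B\subseteq A$, let $\mathcal T_B\subseteq\mathcal T$ be the full subcategory of bimodules centralized by $B$. Thus $\mathcal C^+=\mathcal T_A\subseteq\mathcal T_B$.

**Lemma 2.** *Let $B\subseteq A$ be a subalgebra.*

* *(a) $B$ is simple.*
* *(b) $\mathcal T_B$ is a tensor subcategory of $\mathcal T$ containing $A\otimes_BA$.*
* *(c) Every $u:U\to A$ that centralizes $A\otimes_BA$ factors through $B$.*

Part (a) is known; see [OU, Proposition 5.6] and [SY2, Lemma 2.3].

*Proof.* (a) Let $I$ be a nilpotent ideal of $B$. By commutativity, $IA$ is an ideal of $A$ and $(IA)^n=I^nA$. Since $A$ is simple, $IA=0$, and so $I=0$. By (F1), $B$ is a product of simple algebras. The units of the factors are linearly independent in
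$$\operatorname{Hom}(\mathbb 1,B)\subseteq\operatorname{Hom}(\mathbb 1,A)=\operatorname{End}_{\mathcal C}(A)=\Bbbk,$$
so there is only one factor.

(b) By (a) and (F2), $\mathcal B_B$ is a finite tensor category. It is the category of $B$-bimodules with $\lambda=\rho\,c_{B,X}$. Hence $A$ is an algebra in $\mathcal B_B$, and its monoidal category of bimodules there is exactly $(\mathcal T_B,\odot)$. In particular $\mathcal T_B$ contains the free bimodule $A\otimes_BA$.

An ideal of $A$ in $\mathcal B_B$ is also an ideal in $\mathcal B$, so $A$ is simple in $\mathcal B_B$. Thus $\mathcal T_B$ is rigid by (F2). Finally, condition (3) passes to subquotients and direct sums.

(c) Let $\pi:A\otimes A\to A\otimes_BA$ and $r:A\to A/B$ be the quotient maps. Evaluating (3) on $\pi(e\otimes e):\mathbb 1\to A\otimes_BA$ gives
$$\pi(u\otimes e)=\pi(e\otimes u).$$
Compose with $r\otimes_BA$. The right side becomes zero, because $re=0$. The left side becomes
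$$U\xrightarrow{\,ru\,}A/B=(A/B)\otimes_BB\longrightarrow(A/B)\otimes_BA.$$
The last arrow is monic, because the tensor product of $\mathcal B_B$ is exact. So $ru=0$. ∎

In particular, $\mathcal C^+=\mathcal T_A$ is a tensor subcategory of $\mathcal T$. The same holds for $\mathcal C^-$, by transport of structure. Indeed, the inverse braiding makes the identity functor of $\mathcal B$ a monoidal equivalence that reverses the order of tensor products. It fixes the commutative algebra $A$. It therefore induces an autoequivalence of $\mathcal T$ that reverses $\odot$, namely
$$(X,\lambda,\rho)\longmapsto(X,\ \rho\,c_{X,A}^{-1},\ \lambda\,c_{A,X}^{-1}).$$
This sends $M^+$ to $M^-$. So $\mathcal C^-$ is a tensor subcategory, and
$$M^-\odot N^-\cong(N\odot M)^-.\tag{4}$$
A module $L$ is local exactly when $L^+=L^-$. Hence
$$\mathcal C^+\cap\mathcal C^-=\{L^-\mid L\in\mathcal B_A^{\mathrm{loc}}\}.\tag{5}$$

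## 3. The maps α and β in terms of bimodules

The free module adjunction identifies $u:U\to A$ with the morphism $q_u=m(u\otimes A):F(U)\to A$ of $\mathcal C$. Under the identifications (1), we have for every $M\in\mathcal C$
$$(M\odot q_u)\,\sigma_{U,M}=\rho\,c_{M,A}^{-1}(u\otimes M),\qquad q_u\odot M=\rho\,c_{A,M}(u\otimes M).\tag{6}$$
These are the two sides of (3) for the bimodule $M^-$.

**Lemma 3.**

* *(a) The canonical map $\alpha(\mathcal E)\to A$ is monic. A morphism $u:U\to A$ factors through it if and only if $q_u$ is a morphism $Q_{\mathcal E}(U)\to\mathbb 1$ in $\mathcal Z(\mathcal E;\mathcal C)$, if and only if $u$ centralizes $M^-$ for all $M\in\mathcal E$.*
* *(b) $\beta(B)=\{M\in\mathcal C\mid M^-\in\mathcal T_B\}$.*
* *(c) $\alpha(\mathcal C)=A'$.*

*Proof.* (a) Applying $\operatorname{Hom}_{\mathcal B}(U,-)$ to $\alpha(\mathcal E)\to A$ gives the inclusion
$$\operatorname{Hom}_{\mathcal Z(\mathcal E;\mathcal C)}(Q_{\mathcal E}(U),\mathbb 1)\subseteq\operatorname{Hom}_{\mathcal C}(F(U),A).$$
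This proves that the map is monic, and gives the first equivalence. The map $q_u$ belongs to the smaller space when $(M\odot q_u)\sigma_{U,M}=q_u\odot M$ for all $M\in\mathcal E$. So (6) gives the second equivalence.

(b) The condition $M^-\in\mathcal T_B$ says that $M$ is local as a $B$-module. In that case $M\in\beta(B)$, because $M$ is a quotient of $M\otimes_BA$. Conversely, $A$ is a local $B$-module by commutativity. So for $L\in\mathcal B_B^{\mathrm{loc}}$, the module $L\otimes_BA$ and all its subquotients are local over $B$.

(c) A transparent subobject $U\subseteq A$ centralizes every $M^-$, since $c_{M,U}^{-1}=c_{U,M}$. Conversely, suppose that $i:U\hookrightarrow A$ centralizes every $M^-$. This means that
$$\rho\,(M\otimes i)\,c_{U,M}c_{M,U}=\rho\,(M\otimes i)\qquad(M\in\mathcal C).$$
Take $M=F(W)$ and precompose with $W\otimes e\otimes U$. We obtain $(W\otimes i)\,c_{U,W}c_{W,U}=W\otimes i$. Since $W\otimes i$ is monic and $W\in\mathcal B$ is arbitrary, $U$ is transparent. Now apply (a). ∎

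## 4. The key proposition

**Proposition 4.** *Let $\mathcal E\subseteq\mathcal C$ be a tensor subcategory. Every $X\in\mathcal T_{\alpha(\mathcal E)}$ is a quotient of $M^-\odot V^+$ for some $M\in\mathcal E$ and $V\in\mathcal C$.*

*Proof.* Write $B=\alpha(\mathcal E)$, $Q=Q_{\mathcal E}$ and $\mathcal Z=\mathcal Z(\mathcal E;\mathcal C)$. Let $H=A\otimes A$ be the free bimodule, so that $|H|=F(A)$. The left action of any bimodule $X$ is an epimorphism of bimodules
$$\theta_X:H\odot|X|^+\cong A\otimes X\xrightarrow{\ \lambda\ }X.$$
Let $\operatorname{Ann}X\subseteq H$ be the kernel of its transpose
$$\hat\theta_X:H\to X\odot(|X|^*)^+.$$
By transposition in $\mathcal C$, a morphism $g:K\to F(A)$ of $\mathcal C$ lands in $\operatorname{Ann}X$ if and only if $\theta_X(g\odot|X|)=0$. In particular, $\operatorname{Ann}(X\oplus Y)=\operatorname{Ann}X\cap\operatorname{Ann}Y$. Since $H$ has finite length, there is therefore a single $M\in\mathcal E$ with
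$$J:=\bigcap_{N\in\mathcal E}\operatorname{Ann}N^-=\operatorname{Ann}M^-.$$

We will show that $J$ annihilates all of $\mathcal T_B$. In Steps 1 and 2 we work in $\mathcal C$, regarding $H$ and $J$ as right modules.

**Step 1: $J$ is a subobject of $Q(A)$ in $\mathcal Z$.**

Write $\sigma_N=\sigma_{A,N}:H\odot N\to N\odot H$. Taking $u=\mathrm{id}_A$ in (6) gives $\theta_{N^-}=(N\odot m)\,\sigma_N$ for every $N\in\mathcal C$. The half-braiding axiom $\sigma_{N\odot M}=(N\odot\sigma_M)(\sigma_N\odot M)$ then yields
$$\theta_{(N\odot M)^-}=(N\odot\theta_{M^-})(\sigma_N\odot M).$$
Let $N\in\mathcal E$. Since $N\odot M\in\mathcal E$, the left side vanishes on $J\odot N\odot M$. Transposing $M$, we find that $(N\odot\hat\theta_{M^-})\,\sigma_N$ vanishes on $J\odot N$. The kernel of $N\odot\hat\theta_{M^-}$ is $N\odot J$, so
$$\sigma_N(J\odot N)\subseteq N\odot J.$$
As for any half-braiding,
$$\sigma_N^{-1}=(\mathrm{ev}'\odot H\odot N)(N\odot\sigma_{{}^*N}\odot N)(N\odot H\odot\mathrm{coev}'),$$
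where $\mathrm{ev}':N\odot{}^*N\to A$ and $\mathrm{coev}':A\to{}^*N\odot N$ are the duality maps. So the inclusion just proved, applied to ${}^*N\in\mathcal E$, gives $\sigma_N^{-1}(N\odot J)\subseteq J\odot N$. Thus $\sigma$ restricts to a half-braiding on $J$.

**Step 2: $J\subseteq\operatorname{Ann}X$ for every $X\in\mathcal T_B$.**

By Step 1, $J$ is an object of the finite tensor category $\operatorname{Im}Q$. By Lemma 1, it is a quotient of some $Q(W)$. So $J$ is the image of a morphism $f:Q(W)\to Q(A)$ in $\mathcal Z$. Put
$$\varphi=f\,(W\otimes e):W\to A\otimes A.$$
This map has two properties.

First, $m\varphi=0$. Indeed, the unit object $A$ lies in $\mathcal E$, so $J\subseteq\operatorname{Ann}A^-=\ker m$.

Second, $\varphi$ factors through $A\otimes B$. To see this, let $A^*$ be the dual of $A$ in $\mathcal B$, and consider the following morphism of $\mathcal Z$:
$$Q(A^*\otimes W)\cong Q(A^*)\odot Q(W)\xrightarrow{Q(A^*)\odot f}Q(A^*)\odot Q(A)\cong Q(A^*\otimes A)\xrightarrow{Q(\mathrm{ev})}\mathbb 1.$$
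It equals $q_u$ for $u=(\mathrm{ev}\otimes A)(A^*\otimes\varphi):A^*\otimes W\to A$. By Lemma 3(a), $u$ factors through $B$. Hence $\varphi=(A\otimes u)(\mathrm{coev}\otimes W)$ factors through $A\otimes B$.

Now let $(X,\lambda,\rho)\in\mathcal T_B$. Under (1), the map $\theta_X(f\odot|X|)$ is the first of the following maps $W\otimes X\to X$:
$$\lambda\,(A\otimes\rho\,c_{A,X})(\varphi\otimes X)=\lambda\,(A\otimes\lambda)(\varphi\otimes X)=\lambda\,(m\varphi\otimes X)=0.$$
The first equality holds because $\varphi$ lands in $A\otimes B$ and $B$ centralizes $X$. The second is associativity of $\lambda$. So the image $J$ of $f$ lies in $\operatorname{Ann}X$.

**Step 3: conclusion.**

Let $X\in\mathcal T_B$. By Step 2, $\theta_X$ factors through $(H/J)\odot|X|^+$. Also, $\hat\theta_{M^-}$ embeds $H/J$ in $M^-\odot(M^*)^+$. This gives bimodule maps
$$X\twoheadleftarrow(H/J)\odot|X|^+\hookrightarrow M^-\odot(M^*\odot|X|)^+.$$
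Thus every object of $\mathcal T_B$ is a subquotient of some $M^-\odot V^+$ with $V\in\mathcal C$. These bimodules themselves lie in $\mathcal T_B$, by Lemmas 3(a) and 2(b). Lemma 1, applied to the finite tensor category $\mathcal T_B$, completes the proof. ∎

## 5. Proof of the theorem

**(i)** By Lemma 3(a) and (b), both inclusions say that $B$ centralizes $M^-$ for every $M\in\mathcal E$. The same descriptions show that $\alpha$ and $\beta$ reverse inclusions. In particular, $B\subseteq\alpha\beta(B)$ and $\mathcal E\subseteq\beta\alpha(\mathcal E)$.

**(ii)** Put $D=\langle B,A'\rangle_{\mathrm{alg}}$. The subalgebra $\alpha\beta(B)$ contains $B$, and it contains $\alpha(\mathcal C)=A'$. So $D\subseteq\alpha\beta(B)$.

For the converse, let $X=A\otimes_DA$. It lies in $\mathcal T_D$, hence in both $\mathcal T_B$ and $\mathcal T_{A'}=\mathcal T_{\alpha(\mathcal C)}$. Proposition 4 gives an epimorphism $M^-\odot V^+\to X$ with $M,V\in\mathcal C$. Consider its transpose
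$$M^-\longrightarrow X\odot(V^+)^*.$$
The source lies in $\mathcal C^-$ and the target lies in $\mathcal T_B$, so the image lies in both. By Lemma 3(b), the image is $N^-$ for some $N\in\beta(B)$. By (2), $X$ is a quotient of $N^-\odot V^+$.

Both $N^-$ and $V^+$ lie in the tensor subcategory $\mathcal T_{\alpha\beta(B)}$, and therefore so does $X$. That is, $\alpha\beta(B)$ centralizes $A\otimes_DA$. Lemma 2(c) gives $\alpha\beta(B)\subseteq D$.

**(iii)** The tensor subcategory $\beta\alpha(\mathcal E)$ contains $\mathcal E$. It contains every local module $L$, since $L^-=L^+\in\mathcal T_{\alpha(\mathcal E)}$. So it contains $\langle\mathcal E,\mathcal B_A^{\mathrm{loc}}\rangle_\otimes$.

For the converse, let $N\in\beta\alpha(\mathcal E)$, so that $N^-\in\mathcal T_{\alpha(\mathcal E)}$. Proposition 4 gives an epimorphism $M^-\odot V^+\to N^-$ with $M\in\mathcal E$ and $V\in\mathcal C$. This time consider the other transpose,
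$$V^+\longrightarrow{}^*(M^-)\odot N^-.$$
The source lies in $\mathcal C^+$ and the target lies in $\mathcal C^-$. By (5), the image is $L^-$ for a local module $L$. By (2) and (4), $N^-$ is a quotient of $M^-\odot L^-\cong(L\odot M)^-$. So $N$ is a quotient of $L\odot M$, and it lies in $\langle\mathcal E,\mathcal B_A^{\mathrm{loc}}\rangle_\otimes$.

Finally, (ii) and (iii) identify the closed elements on each side. A Galois connection restricts to mutually inverse order-reversing bijections between its closed elements, which gives the last assertion. ∎

**Remark.** The argument gives two further facts.

1. Every object of $\langle\mathcal E,\mathcal B_A^{\mathrm{loc}}\rangle_\otimes$ is a quotient of a single product $L\odot M$, with $L$ local and $M\in\mathcal E$.
2. By Proposition 4 and Lemma 3(c), $\langle\mathcal C^+,\mathcal C^-\rangle_\otimes=\mathcal T_{A'}$. By Lemma 2(c) with $B=\mathbb 1$, it follows that $\mathcal C^+$ and $\mathcal C^-$ generate all $A$-bimodules if and only if $A'=\mathbb 1$. For commutative algebras, this is a nonsemisimple version of the generating property of $\alpha$-induction [BEK].
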